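\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\mf}{\mathfrak}
\newcommand{\q}{\mathfrak q}
\newcommand{\Gr}{\mathscr R}
\newcommand{\Wh}{{\rm Wh}_\psi}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Whittaker spaces of real covering groups]{Coherent families and Whittaker spaces of real covering groups}
\author{Claude}
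\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible generic representations of an arbitrary finite central cover of a quasi-split real reductive group, and we determine the dimensions of their Whittaker spaces. Each such representation is a translate of an irreducible standard module. Its Whittaker dimension is the dimension of a genuine irreducible representation of the Cartan subgroup attached to that module, and is therefore a power of two. For the metaplectic double covers of $\GL_r(\R)$ and of the split simply connected groups we obtain closed formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems govern Whittaker models of a quasi-split real linear group. By Shalika \cite{Sha} and Kostant \cite{Kos}, the space $\Wh(\pi)$ of continuous Whittaker functionals on an irreducible representation $\pi$ has dimension at most one. By Kostant \cite{Kos} and Vogan \cite{Vog78}, it is nonzero exactly when $\pi$ is irreducibly induced from a generic limit of discrete series.

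Neither theorem survives the passage to nonlinear covers. An irreducible genuine principal series of the double cover of $\SL_3(\R)$ has a two-dimensional Whittaker space, and for ${\rm E}_8$ the dimension is sixteen. The even Weil representation of the double cover of $\SL_2(\R)$ is generic, although it is a proper quotient of its standard module. One is thus led to ask which irreducible representations of a covering group are generic, and what their Whittaker dimensions are.

Over $p$-adic fields these questions go back to Kazhdan and Patterson \cite{KP}. They have been answered for several families, among them theta representations \cite{KP,Gao}, depth zero supercuspidal representations \cite{GW}, and various constituents of principal series \cite{GGK}. Over $\R$, the Whittaker space of a full principal series is known from the work of Wallach \cite{Wal2}. The irreducibility of standard modules of nonlinear groups is understood by Hecht, Mili\v{c}i\'c, Schmid and Wolf \cite{HMSW}, and Kazhdan--Lusztig theory is available for many double covers \cite{RT,AT}. As far as we know, however, the two questions above have remained open for general irreducible representations, even for the double cover of $\GL_r(\R)$.

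\subsection{The main results}
The purpose of this paper is to answer both questions for every finite central cover $G$ of a quasi-split real reductive group, at every infinitesimal character.

In \S\ref{S:cov} we fix the class of groups and recall that $\dim\Wh$ defines a homomorphism $w_\psi$ on the Grothendieck group. In \S\ref{S:coh} we show that $w_\psi$ is constant on coherent families, and that the integral Weyl group acts trivially modulo non-generic representations.

In \S\ref{S:std} we consider \emph{data} $(H,\q,\delta)$. Here $H$ is a Cartan subgroup stable under the Cartan involution $\theta$, and $\delta$ is an irreducible representation of $H$. The $\theta$-stable parabolic subalgebra $\q=\mf l+\mf u$ is chosen so that the roots of $\mf l$ are the real roots of $H$. Cohomological induction of the principal series of $L$ attached to $\delta$ gives a virtual representation $X(H,\q,\delta)$ with infinitesimal character $\lambda=d\delta+\rho(\mf u)$. We call the datum \emph{clean} if
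\begin{enumerate}
\item[$\bullet$] for every real root $\alpha$, neither of $-e^{\pm\pi i\pr{\lambda}{\alpha^\vee}}$ is an eigenvalue of $\delta(m_\alpha)$, where $m_\alpha$ is the usual lift of $\alpha^\vee(-1)$;
\item[$\bullet$] for every root $\alpha$ in $\mf u$, the number $\pr{\lambda}{\alpha^\vee}$ is not a negative integer.
\end{enumerate}
Put $c_\psi(H,\q)=w_\psi(X(H,\q,\mathbf 1))$. This number is $0$ or $1$, and it depends only on the underlying linear group. By \cite{Kos,Vog78} it equals $1$ for some $\psi$ exactly when the simple imaginary roots in $\mf u$ are all noncompact; see \cite{AA} for the matching of $\psi$ with the chamber.

The following result is proved in \S\ref{S:Wstd}--\S\ref{S:main}.

\begin{thm}\label{T:A}
Let $G$ be a finite central cover of a quasi-split real reductive group.
\begin{enumerate}
\item[(i)] The irreducible $\psi$-generic representations of $G$ are exactly the $X(H,\q,\delta)$ for which the datum is clean and $c_\psi(H,\q)=1$. Each is obtained by a translation functor from an irreducible representation induced from a relative discrete series.
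\item[(ii)] For $\pi=X(H,\q,\delta)$ as in {\rm (i)}, one has
$$\dim\Wh(\pi)=\dim\delta.$$
\item[(iii)] Suppose that $\pi$ has regular infinitesimal character. Among the Cartan subgroups on whose regular set the character of $\pi$ is not identically zero, $H$ is, up to conjugacy, the only one of smallest split rank.
\end{enumerate}
\end{thm}

In \S\ref{S:eg} we make this explicit for Brylinski--Deligne double covers \cite{BD} of split groups. Such a cover comes with a Weyl-invariant quadratic form $Q$ on the cocharacter lattice $Y$, with bilinear form $B_Q$. For a set $S$ of roots, let
$$Y_S=\{y\in Y:\pr{\alpha}{y}=0\text{ for all }\alpha\in S\},$$
and let $\mathrm{rk}(S)$ be the rank of the alternating form $B_Q \bmod 2$ on $Y_S/2Y_S$.

\begin{thm}\label{T:B}
Assume that $Q(\alpha^\vee)$ is odd for every root $\alpha$. Let $\pi$ be an irreducible genuine $\psi$-generic representation with infinitesimal character $\lambda$. Let $S$ be any maximal set of pairwise orthogonal roots with $\pr{\lambda}{\alpha^\vee}\in\frac12+\Z$. Then
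$$\dim\Wh(\pi)=2^{\mathrm{rk}(S)/2}.$$
\end{thm}

This applies to the Kazhdan--Patterson covers of $\GL_r(\R)$ and to the nonlinear double covers of the simply connected groups of types $A,D,E$ and ${\rm G}_2$. The remaining types are treated in Proposition \ref{P:BF}, and the answers are collected in Table \ref{Tab}.

\subsection{Some consequences and remarks}
\begin{enumerate}
\item[(R1)] The Whittaker dimension of an irreducible representation is zero or a power of two, whatever the degree of the cover; see \eqref{E:dH}. By Proposition \ref{P:std}, it is the same for all $\psi$ for which it is nonzero.
\item[(R2)] Let $G$ be connected and semisimple, and suppose that the character of an irreducible $\pi$ does not vanish on the regular elliptic set. Then $\dim\Wh(\pi)\le1$. Indeed, if $\pi$ is generic, then \eqref{E:transfer} forces $H$ to be compact, hence abelian.
\item[(R3)] For a linear group all imaginary roots are integral. A clean datum then gives, by \eqref{E:transfer}, a representation induced from a limit of discrete series, and one recovers the theorem of Kostant and Vogan. For a cover, $\lambda$ may be negative on non-integral imaginary roots. This is why a translation functor is needed.
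\item[(R4)] The proof combines coherent continuation, the Hecht--Schmid character identities \cite{Sch}, and cohomological induction from split Levi subgroups. This combination is due to Speh and Vogan \cite{SV}, who used it for linear groups. Our condition on $\delta(m_\alpha)$ is the parity condition of \cite{HMSW}. The fact that crossing a half-integral wall can change the Cartan subgroup of a parameter is central in \cite{RT,AT}.
\end{enumerate}

\section{Real covering groups}\label{S:cov}

\subsection{Groups and Cartan subgroups}\label{SS:grp}
Let $\bG$ be a connected reductive group over $\R$. A \emph{covering group} is a Lie group $G$ with a homomorphism $G\to\bG(\R)$ that has open image and finite central kernel $\Gamma$. We call $G$ quasi-split if $\bG$ is. Such a group lies in Harish-Chandra's class, and it is a real reductive group of inner type in the sense of \cite{Wal1}. Its real Levi subgroups, its $\theta$-stable Levi subgroups and its connected derived group $G_1$ are again covering groups.

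Real Lie algebras carry the subscript $0$, which is dropped for their complexifications. A representation of $G$ means a Casselman--Wallach representation. Let $\Gr(G)$ be their Grothendieck group, which is also that of Harish-Chandra modules. For $V\in\Gr(G)$ and $\pi$ irreducible, $[V:\pi]$ is the coefficient of $\pi$ in $V$. Parabolic induction is normalized.

A Cartan subgroup $H$ is the centralizer of a Cartan subalgebra $\mf h_0$. If it is $\theta$-stable, we write $H=TA$ with $T$ compact and $A$ a vector group. We have $[H,H]\subset\Gamma$. The subgroup $H^0\Gamma$ is central in $H$, and $H/H^0\Gamma$ embeds in the component group of a real torus, which is an elementary $2$-group. Let $\delta$ be an irreducible representation of $H$ on which $\Gamma$ acts by a character $\epsilon$. Its differential is a scalar $d\delta\in\mf h^*$, and the Stone--von Neumann theorem gives
\begin{equation}\label{E:dH}
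\dim\delta=d(H,\epsilon):=[H:Z_\epsilon]^{1/2},\qquad Z_\epsilon=\{h\in H:\epsilon([h,H])=1\}.
\end{equation}
This is a power of two.

Let $\Phi$ be the root system and $\Omega\supset\Z\Phi$ the weight lattice of $\bG_{sc}$. Whenever convenient, we assume that $\Ad$ lifts to a homomorphism $G\to\bG_{sc}(\C)$. Every $\nu\in\Omega$ then gives a character $e^\nu$ of $H$. To arrange this, replace $G$ by its finite central extension
$$\{(g,x)\in G\times\bG_{sc}(\C):\Ad(g)=\Ad(x)\},$$
which is again a covering group. Our statements about representations of $G$ follow from those for their pullbacks. Characters $e^\nu$ with $\nu\in\Z\Phi$ exist without this replacement, and they are trivial on $\Gamma$.

\subsection{Whittaker spaces}
Let $G$ be quasi-split, with Borel subgroup $B=H_sN$, where $H_s$ is a maximally split $\theta$-stable Cartan subgroup. Let $\psi$ be a nondegenerate unitary character of $N$. We refer to the pair $(N,\psi)$, or simply to $\psi$, as a Whittaker datum. For a representation $V$, let $\Wh(V)$ be the space of continuous $(N,\psi)$-equivariant functionals on $V$. We say that $V$ is $\psi$-generic if this space is nonzero.

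\begin{prop}\label{P:exact}
For every representation $V$, the homology $H_i(\mf n,V\otimes\psi^{-1})$ vanishes for $i>0$. For $i=0$ it is finite-dimensional, with dual $\Wh(V)$. If $V=\Ind_B^GE$ with $E$ finite-dimensional, then $\dim\Wh(V)=\dim E$.
\end{prop}

\begin{proof}
For linear groups this is due to Casselman, Hecht and Mili\v{c}i\'c \cite{CHM}. We go through their argument to see that the cover plays no role. The Bruhat filtration and Shapiro's lemma are available for finite covers in \cite{CS}.

The space $\Ind_B^GE$ consists of the smooth sections of an $N$-equivariant bundle on $G/B$. It has a finite $N$-stable filtration with one graded piece for each Bruhat cell $C$. That piece is the inverse limit of a surjective system. The successive kernels of the system are the spaces of Schwartz sections over $C$ of the bundle tensored with the symmetric powers of the conormal bundle.

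By Shapiro's lemma, the $\psi$-twisted $\mf n$-homology of such a space is the twisted homology of a stabilizer $\mf n_C$ with coefficients in the fibre. The stabilizer acts nilpotently on the fibre. If $C$ is not open, then $\mf n_C$ contains a simple restricted root space, so $d\psi|_{\mf n_C}\ne0$ and all the homology vanishes. An inverse limit of acyclic complexes along surjections is acyclic, so these cells contribute nothing. For the open cell $\mf n_C=0$, and we get $E$ in degree zero.

By Casselman's embedding theorem, any $V$ fits in an exact sequence of representations $0\to V\to\Ind_B^GE\to V'\to0$ with $E$ finite-dimensional. Descending induction on $i$, for all $V$ at once, gives the vanishing for $i>0$. The zeroth homology of $V$ then embeds in that of $\Ind_B^GE$. Being finite-dimensional, it is Hausdorff, so its dual is $\Wh(V)$.
\end{proof}

Thus $\dim\Wh$ extends to a homomorphism $w_\psi:\Gr(G)\to\Z$. A finite-dimensional representation $F$ of $G$ has an $N$-stable flag with trivial quotients, whence
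\begin{equation}\label{E:tensor}
w_\psi(V\otimes F)=\dim F\cdot w_\psi(V).
\end{equation}
Every irreducible $\pi$ is a constituent of a principal series. If $\Gamma$ acts on $\pi$ by $\epsilon$, it follows that
\begin{equation}\label{E:bound}
0\le w_\psi(\pi)\le d(H_s,\epsilon).
\end{equation}
The right side is $1$ when $\epsilon$ is trivial.

We also need heredity. Relative discrete series are not assumed to be unitary on the split centre.

\begin{thm}[{Wallach \cite[\S15.4, \S15.6]{Wal2}; see also \cite[\S8]{Wal3}}]\label{T:her}
Let $P$ be a parabolic subgroup of $G$ with Levi factor $M$. There is a Whittaker datum $\psi_M$ of $M$, depending only on $P$ and $\psi$, such that $w_\psi(\Ind_P^G\sigma)=w_{\psi_M}(\sigma)$ for every relative discrete series $\sigma$ of $M$.
\end{thm}

\section{Coherent families and genericity}\label{S:coh}

Fix a coset $\Lambda\in\mf h^*/\Omega$. A \emph{coherent family} on $\Lambda$ is a map $\Theta:\Lambda\to\Gr(G)$ such that $\Theta(\lambda)$ has infinitesimal character $\lambda$ and
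$$\Theta(\lambda)\otimes F=\sum_\nu\Theta(\lambda+\nu)$$
for every finite-dimensional algebraic representation $F$ of $\bG_{sc}(\C)$. The sum is over the weights of $F$, with multiplicity.

Let $\Phi_\Lambda=\{\alpha\in\Phi:\pr{\Lambda}{\alpha^\vee}\subset\Z\}$. Its Weyl group $W_\Lambda$ acts on coherent families by $(u\Theta)(\lambda)=\Theta(u^{-1}\lambda)$. Given a positive system $\Phi^+$, put
$$\Lambda^+=\{\lambda\in\Lambda:\pr{\lambda}{\alpha^\vee}\ge0\text{ for all }\alpha\in\Phi_\Lambda\cap\Phi^+\}.$$
For $\lambda\in\Lambda$, let $\lambda^+$ be the element of $W_\Lambda\lambda$ lying in $\Lambda^+$. Note that $\lambda^+-\lambda\in\Z\Phi$.

We use the translation principle in the following form. See \cite{Zuc,Sch,SV} and \cite[Chapter VII]{KV}, and see \cite{BMSZ} for coherent families in Harish-Chandra's class.

\begin{thm}\label{T:transl}
The group of coherent families on $\Lambda$ has a $\Z$-basis $\mathcal B$, depending on $\Phi^+$, with the following properties.
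\begin{enumerate}
\item[(i)] For $\lambda\in\Lambda^+$, the nonzero values $b(\lambda)$, $b\in\mathcal B$, are the irreducible representations with infinitesimal character $\lambda$, each occurring once.
\item[(ii)] If $\lambda'\in\Lambda^+$ is regular, then $b(\lambda')\ne0$ for all $b\in\mathcal B$. For every $\lambda\in\Lambda^+$, the translation functor from $\lambda'$ to $\lambda$ carries $b(\lambda')$ to $b(\lambda)$.
\end{enumerate}
\end{thm}

In particular, a coherent family is determined by its value at one regular point. For the rest of this section $G$ is quasi-split. The next two lemmas are Whittaker analogues of familiar facts on Bernstein degrees and $\tau$-invariants \cite{Vog78}.

\begin{lm}\label{L:const}
For every coherent family $\Theta$, the function $w_\psi\circ\Theta$ is constant.
\end{lm}

\begin{proof}
We may assume $\Theta\in\mathcal B$. Let $\C[\Omega]$ act by translations on functions on $\Lambda$. By \eqref{E:tensor}, the function $f=w_\psi\circ\Theta$ is killed by all the elements ${\rm ch}\,F-\dim F$. Their only common zero on the torus ${\rm Spec}\,\C[\Omega]$ is the identity. Hence a power of the augmentation ideal kills $f$, which means that $f$ is a polynomial. By \eqref{E:bound}, it takes finitely many values on $\Lambda^+$. This set is Zariski dense in $\Lambda$, so $f$ is constant.
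\end{proof}

\begin{lm}\label{L:inv}
Let $\Theta$ be a coherent family and $\pi$ an irreducible $\psi$-generic representation. Then $[\Theta(\lambda):\pi]=[\Theta(\lambda^+):\pi]$ for all $\lambda\in\Lambda$.
\end{lm}

\begin{proof}
Let $\mathcal N$ be the span of those $b\in\mathcal B$ for which $w_\psi\circ b=0$. Let $\alpha$ be a simple root of $\Phi_\Lambda\cap\Phi^+$. Since $\alpha^\vee$ is primitive in the coroot lattice, some element of $\Lambda$ vanishes on it. Add to this element a large weight that vanishes on $\alpha^\vee$ and is positive on the other simple coroots of $\Phi_\Lambda$. We obtain $\lambda_0\in\Lambda^+$ fixed by $s_\alpha$.

The family $\Theta-s_\alpha\Theta$ vanishes at $\lambda_0$. By Theorem \ref{T:transl}(i), it is a combination of elements $b\in\mathcal B$ with $b(\lambda_0)=0$. These lie in $\mathcal N$ by Lemma \ref{L:const}. As this holds for every $\Theta$, induction on length gives $\Theta-u\Theta\in\mathcal N$ for all $u\in W_\Lambda$. The values of $\mathcal N$ at $\lambda^+$ involve only non-generic irreducible representations, and the lemma follows.
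\end{proof}

\section{Standard virtual representations}\label{S:std}

\subsection{Cohomological induction}
Let $G$ be any covering group. Let $\q=\mf l+\mf u$ be a $\theta$-stable parabolic subalgebra with Levi subgroup $L=N_G(\q)$, and write $\Delta(\mf u)$ for the set of roots in $\mf u$. With $\mathcal L_j$ the cohomological induction functors of \cite{KV}, put
$$R_\q=\sum_j(-1)^{\dim(\mf u\cap\mf k)-j}\mathcal L_j:\ \Gr(L)\longrightarrow\Gr(G).$$
A representation of $L$ with infinitesimal character $\xi$ is in the \emph{good range} if ${\rm Re}\pr{\xi+\rho(\mf u)}{\alpha^\vee}>0$ for all $\alpha\in\Delta(\mf u)$.

\begin{dfn}
Let $H=TA$ be a $\theta$-stable Cartan subgroup. We say that $\q$ is \emph{adapted} to $H$ if $L=Z_G(\mf t_0)$. A \emph{datum} is a triple $(H,\q,\delta)$ with $\q$ adapted to $H$ and $\delta$ an irreducible representation of $H$. We attach to it
$$X(H,\q,\delta)=R_\q(I_L(\delta)),\qquad\lambda=d\delta+\rho(\mf u).$$
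\end{dfn}

Here $L$ is split modulo its centre, and $I_L(\delta)\in\Gr(L)$ is the class of the principal series induced from $\delta$. It does not depend on the Borel subgroup containing $H$. We extend $X(H,\q,-)$ additively to $\Gr(H)$. For a real root $\alpha$ one has $\pr{\lambda}{\alpha^\vee}=\pr{d\delta}{\alpha^\vee}$.

We use four results from \cite{KV}, where nonlinear groups and nonabelian Cartan subgroups are allowed.
\begin{enumerate}
\item[(C1)] The map $R_\q$ adds $\rho(\mf u)$ to infinitesimal characters and preserves the action of the centre of $G$. It satisfies induction in stages, and $R_\q(V\otimes F|_L)=R_\q(V)\otimes F$ for finite-dimensional $F$. See \cite[Chapters V, VII, XI]{KV}.
\item[(C2)] If $V$ is irreducible and in the good range, then $R_\q(V)$ is an irreducible representation \cite[Chapter VIII]{KV}.
\item[(C3)] Suppose that all roots of $H$ are imaginary, so that $\q$ is a Borel subalgebra. Put $Z=\ker\Ad$. The compact torus $H\cap G_1$ acts on $\delta$ by a character $\chi$. In the good range, $R_\q(\delta)$ is the relative discrete series $\Ind_{ZG_1}^G(\delta|_Z\boxtimes\sigma_1)$, where $\sigma_1=R_{\q\cap\mf g_1}(\chi)$ is a discrete series of $G_1$ \cite[Chapter XI]{KV}.
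\item[(C4)] Let $\q$ be adapted to $H$, and let $P$ be a parabolic subgroup with Levi factor $M=Z_G(A)$. There is a one-dimensional character $\eta$ of $H$, with $d\eta=\rho(\mf u)-\rho(\mf u\cap\mf m)$, such that in the good range
\begin{equation}\label{E:transfer}
X(H,\q,\delta)=\Ind_P^G\,R_{\q\cap\mf m}(\delta\otimes\eta).
\end{equation}
This is the comparison of the two constructions of standard modules \cite[Chapter XI]{KV}; for linear groups see also \cite[\S4]{SV}.
\end{enumerate}

By (C1), the map
\begin{equation}\label{E:fam}
\lambda+\nu\longmapsto X(H,\q,\delta\otimes e^\nu)\qquad(\nu\in\Omega)
\end{equation}
is a coherent family. The right side of \eqref{E:transfer} gives a coherent family in the same way, and the two agree at sufficiently dominant regular points. Hence \eqref{E:transfer} holds in $\Gr(G)$ for \emph{all} $\delta$.

\subsection{Rank one}\label{SS:rk1}
Suppose that $[\mf g_0,\mf g_0]\simeq\mf{sl}_2(\R)$, with standard basis $h,e,f$ and $\theta e=-f$. Put
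$$\kappa=e-f,\qquad m=\exp(\pi\kappa),\qquad Z=\ker\Ad,\qquad G^\sharp=ZG_1.$$
Then $[G:G^\sharp]\le2$, and $m$ is central in $G^\sharp$. Consider the Cartan subgroups $H=Z_G(h)$ and $H'=Z\exp(\R\kappa)$, and put $H^\sharp=H\cap G^\sharp=Z\exp(\R h)$. A \emph{weight} means here an eigenvalue of $-i\kappa$.

Let $\mf b_\pm\supset\mf h'$ be the Borel subalgebra whose nilradical has weight $\pm2$. Let $\tau$ be an irreducible representation of $H'$ of weight $a$. Then $R_{\mf b_\pm}(\tau)$ is induced from the representation $\tau|_Z\boxtimes V_\pm$ of $G^\sharp$, where $V_+$ is the Verma module of lowest weight $a+2$ and $V_-$ that of highest weight $a-2$.

Let $\delta_0$ be an irreducible representation of $H^\sharp$, on which $m$ acts by $\zeta$ and $h$ acts by $s$. The corresponding principal series of $G^\sharp$ is the product of $\delta_0|_Z$ with a principal series of $G_1$. The latter contains each weight $a$ with $e^{\pi ia}=\zeta$ exactly once. By the usual calculation in $\mf{sl}_2$, it is irreducible unless
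$$\zeta=-e^{\pi is'}\quad\text{for some }s'\in\{s,-s\}.$$
In that case its class is the sum of the Verma modules of lowest weight $s'+1$ and of highest weight $s'-1$. Inducing to $G$, we get
\begin{equation}\label{E:HS}
I_G(\Ind_{H^\sharp}^H\delta_0)=R_{\mf b_+}(\tau_+)+R_{\mf b_-}(\tau_-),
\end{equation}
where $\tau_\pm$ agrees with $\delta_0$ on $Z$ and has weight $s'\mp1$. This is the rank one Hecht--Schmid identity. Note that $s$ need not be an integer.

\subsection{Reducing roots}
Let $(H,\q,\delta)$ be a datum and $\alpha$ a real root. The Levi subgroup $M_\alpha=Z_L(\mf a_0\cap\ker\alpha)$ is of the type considered in \S\ref{SS:rk1}. Write $\kappa_\alpha$, $m_\alpha$ and $H^\alpha$ for the corresponding $\kappa$, $m$ and $H'$. Thus $H^\alpha$ is the Cayley transform of $H$, with Lie algebra $(\mf h_0\cap\ker\alpha)\oplus\R\kappa_\alpha$.

\begin{dfn}
The real root $\alpha$ is \emph{reducing} if one of $-e^{\pm\pi i\pr{\lambda}{\alpha^\vee}}$ is an eigenvalue of $\delta(m_\alpha)$. The datum is \emph{clean} if it has no reducing root and $\pr{\lambda}{\beta^\vee}\notin\Z_{<0}$ for all $\beta\in\Delta(\mf u)$.
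\end{dfn}

The element $m_\alpha$ is determined up to inversion, which does not affect the definition. Since $e^\nu(m_\alpha)=(-1)^{\pr{\nu}{\alpha^\vee}}$, the set of reducing roots is constant along the family \eqref{E:fam}.

\begin{lm}\label{L:irr}
Suppose that there is no reducing root, and that ${\rm Re}\pr{\lambda}{\alpha^\vee}\ne0$ for every real root $\alpha$. Then $I_L(\delta)$ is irreducible.
\end{lm}

\begin{proof}
Induce from the Borel subgroup of $L$ for which ${\rm Re}\,\lambda$ is dominant. By the Langlands classification \cite[Chapter 5]{Wal1}, the long intertwining operator has irreducible image. This operator is a product of operators induced from the groups $M_\alpha$, one for each positive real root \cite[Chapter 10]{Wal2}.

Restrict the principal series of $M_\alpha$ to the connected derived group. By \S\ref{SS:rk1} we get a direct sum of irreducible principal series, for either choice of Borel subgroup. The rank one intertwining integral respects this decomposition and is nonzero on each summand, so it is an isomorphism. Hence the long operator is an isomorphism.
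\end{proof}

From now on $G$ is quasi-split.

\begin{prop}\label{P:pos}
Let $(H,\q,\delta)$ be a datum, let $X=X(H,\q,\delta)$, and let $\pi$ be irreducible and $\psi$-generic.
\begin{enumerate}
\item[(i)] One has $[X:\pi]\ge0$.
\item[(ii)] If the datum is clean, then $X$ is irreducible or zero. It is a translate of an irreducible representation induced from a relative discrete series of $Z_G(A)$.
\item[(iii)] Suppose that there is no reducing root and that $[X:\pi]>0$. Then there is $\nu\in\Z\Phi$ such that $(H,\q,\delta\otimes e^\nu)$ is clean and $\pi=X(H,\q,\delta\otimes e^\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi^+$ be the union of $\Delta(\mf u)$ and a positive system of real roots for which ${\rm Re}\,\lambda$ is weakly dominant. Let $\Theta$ be the family \eqref{E:fam}. Choose $\lambda'\in\lambda+\Z\Phi$ whose real part is strictly dominant for $\Phi^+$.

By (C2), $\Theta(\lambda')$ is a sum of irreducible representations. Hence $\Theta$ is a nonnegative combination of elements of $\mathcal B$, and $\Theta(\lambda^+)$ has nonnegative coefficients. Lemma \ref{L:inv} now gives (i).

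Suppose that there is no reducing root. Then $\Theta(\lambda')$ is irreducible by Lemma \ref{L:irr} and (C2), so $\Theta\in\mathcal B$. Moreover, $\Theta(\lambda')$ is induced from a relative discrete series by (C3) and (C4). If the datum is clean, then $\lambda\in\Lambda^+$, and (ii) follows from Theorem \ref{T:transl}.

In (iii), Lemma \ref{L:inv} shows that $\pi$ occurs in $\Theta(\lambda^+)$, which is irreducible or zero. So $\pi=\Theta(\lambda^+)$, and we take $\nu=\lambda^+-\lambda$.
\end{proof}

A reducing root allows us to move a generic constituent to a more compact Cartan subgroup.

\begin{prop}\label{P:cayley}
Let $\pi$ be irreducible and $\psi$-generic, with $[X(H,\q,\delta):\pi]>0$, and let $\alpha$ be a reducing root. Then there is a datum $(H^\alpha,\q',\delta')$ with $[X(H^\alpha,\q',\delta'):\pi]>0$. Its parameter $\lambda'$ agrees with $\lambda$ on $\ker\alpha$, and $\lambda'(-i\kappa_\alpha)=\pm\pr{\lambda}{\alpha^\vee}$.
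\end{prop}

\begin{proof}
Use the notation of \S\ref{SS:rk1} for $M_\alpha$. As $\alpha$ is reducing, $\delta|_{H^\sharp}$ has an irreducible constituent $\delta_0$ to which \eqref{E:HS} applies. By Frobenius reciprocity, $\delta$ is a constituent of $\widetilde\delta=\Ind_{H^\sharp}^H\delta_0$.

Let $\mf r_\pm$ be the $\theta$-stable parabolic subalgebra of $\mf l$ defined by $\mp i\kappa_\alpha$. It is adapted to $H^\alpha$ in $L$, and $\mf r_\pm\cap\mf m_\alpha=\mf b_\pm$. Then $\q_\pm=\mf r_\pm+\mf u$ is adapted to $H^\alpha$ in $G$. Induce \eqref{E:HS} parabolically from $M_\alpha$ to $L$, rewrite the right side by \eqref{E:transfer} for $L$, and apply $R_\q$. Induction in stages gives
$$X(H,\q,\widetilde\delta)=X(H^\alpha,\q_+,\tau_+\otimes\eta_+^{-1})+X(H^\alpha,\q_-,\tau_-\otimes\eta_-^{-1}).$$

By Proposition \ref{P:pos}(i), the coefficient of $\pi$ on the left is positive. It is therefore positive in one of the two terms on the right. By the formula for $d\eta_\pm$, the parameter of that term is the sum of $d\tau_\pm$, of $\rho(\mf u)$, and of half the root of $\mf b_\pm$. This sum equals $\lambda$ on $\ker\alpha$ and takes the value $s'$ on $-i\kappa_\alpha$.
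\end{proof}

\section{Whittaker dimension of $X(H,\q,\delta)$}\label{S:Wstd}

Recall that $c_\psi(H,\q)=w_\psi(X(H,\q,\mathbf 1))$.

\begin{prop}\label{P:std}
For every datum and every Whittaker datum $\psi$,
\begin{equation}\label{E:std}
w_\psi(X(H,\q,\delta))=c_\psi(H,\q)\cdot\dim\delta.
\end{equation}
Moreover, $c_\psi(H,\q)\in\{0,1\}$.
\end{prop}

\begin{proof}
For \eqref{E:std} it suffices to show that $w_\psi(X(H,\q,\delta))/\dim\delta$ does not depend on $\delta$. We use induction on $\dim G$; the case without roots is trivial. By Lemma \ref{L:const} we may twist $\delta$ by any $e^\nu$, and thus pass to the good range when needed.

\emph{Step 1: some root of $H$ is not imaginary.} Then $M=Z_G(A)$ is a proper Levi subgroup, and it is quasi-split. By \eqref{E:transfer}, Theorem \ref{T:her} and the inductive hypothesis,
\begin{equation}\label{E:step1}
w_\psi(X(H,\q,\delta))=w_{\psi_M}(R_{\q\cap\mf m}(\delta\otimes\eta))=c_{\psi_M}(H,\q\cap\mf m)\cdot\dim\delta.
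\end{equation}

\emph{Step 2: all roots are imaginary; reduction to $G_1$.} Since $N\subset G_1$, it follows from (C3) that
$$w_\psi(R_\q(\delta))=\dim\delta\cdot\sum_{g\in G/ZG_1}w_{\psi^g}(R_{\q\cap\mf g_1}(\chi)),$$
where $\psi^g$ is the conjugate Whittaker datum. So we may assume that $G$ is connected and semisimple, and that $H$ is a compact torus. For a positive system $\Psi$, with Borel subalgebra $\mf b_\Psi$, and a character $\chi$ of $H$, put
$$n(\Psi,\chi)=w_\psi(R_{\mf b_\Psi}(\chi)).$$
We must show that this is independent of $\chi$.

\emph{Step 3: two relations.} Let $\alpha$ be simple in $\Psi$. Let $\q_\alpha\supset\mf b_\Psi$ be the parabolic subalgebra whose Levi subgroup $L_\alpha$ has roots $\pm\alpha$. The group $L_\alpha$ is the centralizer of a compact torus in $G$, so it is connected.

Suppose that $\alpha$ is compact. Then $\pr{d\chi}{\alpha^\vee}$ is an integer, and after a twist by some $e^\nu$ with $\nu\in\Omega$ it equals $-1$. By the Borel--Weil--Bott theorem for $L_\alpha$ and induction in stages, $R_{\mf b_\Psi}(\chi)$ is then zero. By Lemma \ref{L:const},
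\begin{equation}\label{E:cpt}
n(\Psi,-)=0\quad\text{if $\Psi$ has a compact simple root.}
\end{equation}

Suppose that $\alpha$ is noncompact. Apply \S\ref{SS:rk1} to $L_\alpha=L_\alpha^\sharp$, with $\mf b_+=\mf b_\Psi\cap\mf l_\alpha$, and let $H_\alpha$ be its maximally split Cartan subgroup. Let $a$ be the weight of $\chi$. Let $\delta_0$ be the character of $H_\alpha$ that agrees with $\chi$ on the centre of $L_\alpha$ and has $s=a+1$. Then \eqref{E:HS} holds with $\tau_+=\chi$ and $\tau_-=\chi e^\alpha$. Since $\q_\alpha$ is adapted to $H_\alpha$, applying $R_{\q_\alpha}$ and Step 1 gives
\begin{equation}\label{E:ncpt}
n(\Psi,\chi)+n(s_\alpha\Psi,\chi e^\alpha)=c_\psi(H_\alpha,\q_\alpha).
\end{equation}
The right side is independent of $\chi$.

\emph{Step 4: conclusion.} By \eqref{E:cpt} we may assume that all simple roots of $\Psi$ are noncompact. By \eqref{E:ncpt}, it is enough to find a simple root $\alpha$ such that $n(\Psi,-)$ or $n(s_\alpha\Psi,-)$ is identically zero.

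If $\Phi$ has a component of rank at least two, choose simple roots $\alpha,\beta$ with $\pr{\beta}{\alpha^\vee}=-1$. Then $s_\alpha\beta=\alpha+\beta$ is compact, and it is simple in $s_\alpha\Psi$. So $n(s_\alpha\Psi,-)=0$.

Otherwise $\mf g_0$ is a sum of copies of $\mf{sl}_2(\R)$. Take any simple root $\alpha$, and use the usual coordinates $x+iy$ on the upper half plane of the corresponding factor. On that factor $\psi$ is $x\mapsto e^{itx}$, with $t\ne0$ real. In the good range, $R_{\mf b_\Psi}(\chi)$ is generated by an $H$-eigenvector $v$ that is killed by the root space of $-\alpha$.

Let $\ell$ be a Whittaker functional. Along the $\alpha$-factor, the function $g\mapsto\ell(gv)$ corresponds to a holomorphic or an antiholomorphic function of $x+iy$. Its dependence on $y$ is thus a constant times a power of $y$ times $e^{\mp ty}$. The sign does not depend on $\chi$, and it is opposite for $\Psi$ and $s_\alpha\Psi$. For one of the two positive systems the exponential grows. Continuity of $\ell$ implies moderate growth, so in that case $\ell(gv)=0$ for all $g$, and $\ell=0$. This proves \eqref{E:std}.

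Finally, by \eqref{E:step1} we have $c_\psi(H,\q)=w_{\psi_M}(R_{\q\cap\mf m}(e^\nu))$ for all $\nu\in\Z\Phi$; this also holds when $M=G$. For sufficiently dominant $\nu$, this is the Whittaker dimension of an irreducible representation trivial on $\Gamma$. It is $0$ or $1$ by \eqref{E:bound}.
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:main}

Let $(H,\q,\delta)$ be clean, with $c_\psi(H,\q)=1$. By Proposition \ref{P:std}, $w_\psi(X(H,\q,\delta))=\dim\delta>0$. By Proposition \ref{P:pos}(ii), $X(H,\q,\delta)$ is then irreducible and $\psi$-generic, and it is a translate of the required kind.

Conversely, let $\pi$ be irreducible and $\psi$-generic. It is a constituent of a principal series of $G$. Since $G$ is quasi-split, $H_s$ is the centralizer of its split part. So \eqref{E:transfer} writes this principal series as $X(H_s,\q,\delta)$ for a suitable datum. Among all data with $[X(H,\q,\delta):\pi]>0$, choose one with $\dim A$ minimal. By Proposition \ref{P:cayley}, it has no reducing root. By Proposition \ref{P:pos}(iii), after twisting $\delta$ we may assume that the datum is clean and that $\pi=X(H,\q,\delta)$. As $\pi$ is generic, Proposition \ref{P:std} gives $c_\psi(H,\q)=1$. This proves (i) and (ii).

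For (iii), use \eqref{E:transfer} and the formula for induced characters. The character of $\pi$ vanishes on the regular set of every Cartan subgroup that is not conjugate into $M=Z_G(A)$. A Cartan subgroup of $M$ has split rank at least $\dim A$, with equality only if it is conjugate to $H$.

It remains to see that the character does not vanish on $H$. Harish-Chandra's formula for relative discrete series on $H$ extends by coherent continuation to $R_{\q\cap\mf m}(\delta\otimes\eta)$. Let $D$ be the Weyl discriminant of $G$. On each component of the regular set of $H$ near the identity, $|D|^{1/2}$ times the character of $\pi$ therefore has the form
$$\sum_{u\in N_G(H)/H}a_ue^{u\lambda},\qquad|a_u|=\dim\delta.$$
If $\lambda$ is regular, the exponents are distinct, and this function is not zero. \qed

\section{Double covers of split groups and examples}\label{S:eg}

Let $\bG$ be split, and let $G$ be a Brylinski--Deligne double cover of $\bG(\R)$, with $\Gamma=\{1,z\}$. A representation is genuine if $z$ acts by $-1$. We use two properties from \cite{BD}.
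\begin{enumerate}
\item[$\bullet$] For $y,y'\in Y$, the commutator of lifts of $y(-1)$ and $y'(-1)$ is $z^{B_Q(y,y')}$.
\item[$\bullet$] The pullback of $G$ to the $\SL_2(\R)$ of a root $\alpha$ is nontrivial exactly when $Q(\alpha^\vee)$ is odd. Thus $m_\alpha^2=z^{Q(\alpha^\vee)}$.
\end{enumerate}
If $m_\alpha^2=z$ and $\delta$ is genuine, then the eigenvalues of $\delta(m_\alpha)$ lie in $\{\pm i\}$. In this case
\begin{equation}\label{E:half}
\alpha\text{ is reducing}\iff\pr{\lambda}{\alpha^\vee}\in\tfrac12+\Z.
\end{equation}
We call a root \emph{half-integral} if it satisfies the condition on the right.

Let $S$ be a set of pairwise strongly orthogonal roots, and let $H^S$ be the corresponding iterated Cayley transform of $H_s$. The maximal split subtorus of the underlying algebraic torus has cocharacter lattice $Y_S$, and its real points meet every component. So $H^S$ is generated by its identity component and the lifts of the $y(-1)$, $y\in Y_S$. By \eqref{E:dH}, a genuine irreducible representation $\delta$ of $H^S$ has
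\begin{equation}\label{E:dS}
\dim\delta=2^{\mathrm{rk}(S)/2}.
\end{equation}

\subsection{Proof of Theorem \ref{T:B}}
Every component of $\Phi$ is simply laced or of type ${\rm G}_2$, so orthogonal roots are strongly orthogonal. A Cayley transform in $\alpha$ therefore leaves the root subalgebra of any $\beta\perp\alpha$ unchanged, and with it $m_\beta$. By Proposition \ref{P:cayley}, it also leaves $\pr{\lambda}{\beta^\vee}$ unchanged.

The representation $\pi$ occurs in a genuine principal series $X(H_s,\mf g,\delta)$. After conjugating by the Weyl group, we may assume $d\delta=\lambda$. By \eqref{E:half}, we can apply Proposition \ref{P:cayley} to the roots of $S$ one after another. We arrive at a genuine datum on $H^S$ in which $\pi$ has positive coefficient. Its real roots are the roots orthogonal to $S$, and by maximality none of them is half-integral. So there is no reducing root. The theorem follows from Proposition \ref{P:pos}(iii), Proposition \ref{P:std} and \eqref{E:dS}. \qed

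\medskip
By exactness, every genuine principal series with infinitesimal character $\lambda$ has exactly $2^{(\mathrm{rk}(\emptyset)-\mathrm{rk}(S))/2}$ constituents that are $\psi$-generic, counted with multiplicity.

\subsection{Types $B$, $C$ and ${\rm F}_4$}
Let $\bG$ be simply connected, with $Q=1$ on short coroots. In type $C$ the form $B_Q$ is even, so \eqref{E:bound} already gives uniqueness of Whittaker models. In the other two types, $Q(\alpha^\vee)$ is odd exactly for the long roots $\alpha$.

In type $B_r$, the element $m_\beta$ attached to a short root is central and has square one. Since the short roots are conjugate, it does not depend on $\beta$. Let $\omega_\pi=\pm1$ be the scalar by which it acts on $\pi$.

\begin{prop}\label{P:BF}
Let $\bG$ be of type $B_r$, $r\ge2$, or ${\rm F}_4$. Let $\pi$ be irreducible, genuine and $\psi$-generic, with infinitesimal character $\lambda$. Let $S$ be a maximal set of pairwise orthogonal half-integral long roots. Then $\dim\Wh(\pi)=2^{\mathrm{rk}(S')/2}$, where $S'=S$ or $S'=S\cup\{\beta\}$ for a short root $\beta\perp S$. In type $B_r$, the second case occurs exactly when some short root $\beta\perp S$ satisfies $e^{\pi i\pr{\lambda}{\beta^\vee}}=-\omega_\pi$.
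\end{prop}

\begin{proof}
A root orthogonal to a long root is strongly orthogonal to it. As in the previous proof, we therefore reach a datum on $H^S$ in which $\pi$ has positive coefficient and no long root is reducing. If no short root is reducing either, take $S'=S$. Otherwise apply Proposition \ref{P:cayley} to a reducing short root $\beta$, and put $S'=S\cup\{\beta\}$. In type $B_r$ one has $\delta(m_\beta)=\omega_\pi$, which gives the stated criterion.

It remains to show that the new datum has no reducing root. Its long real roots are still not half-integral. Suppose that a short root $\beta'$ is reducing, and apply Proposition \ref{P:cayley} once more, obtaining a parameter $\lambda''=d\delta''+\rho(\mf u'')$.

The orthogonal short roots $\beta,\beta'$ span a subsystem of type $B_2$. Its long roots $\gamma_\pm$ have coroots $(\beta^\vee\pm\beta'^\vee)/2$. The cover restricts on the corresponding $\Sp_4(\R)$ to the metaplectic cover, and the two Cayley transforms produce its compact Cartan subgroup. The coroots $\gamma_\pm^\vee$ give generators of $\pi_1(\Sp_4(\R))$, so $\pr{d\delta''}{\gamma_\pm^\vee}\in\frac12+\Z$. Also $\pr{\rho(\mf u'')}{\gamma_\pm^\vee}\in\Z$, because the imaginary roots $\gamma_\pm$ are orthogonal to all real roots.

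Thus both $\gamma_\pm$ are half-integral for $\lambda''$. The values of $\lambda''$ on $\beta^\vee$ and $\beta'^\vee$ agree with those of $\lambda$ up to sign, so $\gamma_\pm$ are half-integral for $\lambda$. They are orthogonal to $S$, which contradicts maximality.
\end{proof}

\subsection{Explicit values}
For the classical groups write $\lambda=(\lambda_1,\dots,\lambda_r)$ in the usual coordinates. In types $A$, $B$ and $D$ the roots in $S$ have the form $\pm e_i\pm e_j$, and any two of them have equal or disjoint supports. Call an index \emph{free} if it occurs in no root of $S$, and let $k$ be the number of free indices. For $y,y'\in Y_S$, the other coordinates make an even contribution to each of $\sum y_i$ and $\sum y_iy_i'$.

For the Kazhdan--Patterson covers of $\GL_r(\R)$,
$$B_Q(y,y')\equiv\Big(\sum y_i\Big)\Big(\sum y_i'\Big)+\sum y_iy_i'\pmod2.$$
On $\mathbf F_2^k$ this form has rank $2\lfloor k/2\rfloor$.

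For $\SL_r$ and the spin groups, we obtain instead the dot product on the vectors of even sum in $\mathbf F_2^k$. Its rank is $2\lfloor(k-1)/2\rfloor$ for $k\ge1$. Adding a short root to $S$ lowers $k$ by one. Put $\varphi(0)=1$ and $\varphi(k)=2^{\lfloor(k-1)/2\rfloor}$ for $k\ge1$.

For ${\rm G}_2$, the form is nondegenerate on $Y/2Y$, and it vanishes on $Y_S/2Y_S$ as soon as $S\ne\emptyset$. For ${\rm F}_4$, the lattice $Y$ is the root lattice $D_4$, on which the rank is $2$. It remains $2$ on the kernel of a short root, which is $D_3$, and it drops to $0$ on the kernel of a long root.

These calculations give Table \ref{Tab}.

\begin{table}[htbp]
\caption{$\dim\Wh(\pi)$ for $\pi$ irreducible, genuine and $\psi$-generic}\label{Tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$\bG(\R)$ & $\dim\Wh(\pi)$\\
\hline
$\GL_r(\R)$ & $2^{\lfloor k/2\rfloor}$\\
\hline
$\SL_r(\R),\ \Spin(r,r)$ & $\varphi(k)$\\
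\hline
$\Spin(r+1,r)$ & $\varphi(k-1)$ if $e^{2\pi i\lambda_j}=-\omega_\pi$ for a free index $j$;\\
 & $\varphi(k)$ otherwise\\
\hline
$\Sp_{2r}(\R)$ & $1$\\
\hline
${\rm G}_2,\ {\rm F}_4$ & $2$ if $S=\emptyset$; $1$ otherwise\\
\hline
${\rm E}_6,\ {\rm E}_7,\ {\rm E}_8$ & $2^{\mathrm{rk}(S)/2}$\\
\hline
\end{tabular}
\end{table}

\begin{eg}
Consider the double cover of $\GL_r(\R)$. A generic genuine irreducible representation has a unique Whittaker model if and only if the $\lambda_j$, with at most one exception, can be grouped into pairs whose differences lie in $\frac12+\Z$. Every power of two up to $2^{\lfloor r/2\rfloor}$ occurs as a Whittaker dimension.
\end{eg}

\begin{eg}
Consider ${\rm E}_8$ and $\lambda=\rho/2$. The half-integral roots are those of odd height. They form the set of noncompact roots for the split real form, so they contain eight pairwise orthogonal roots, and $Y_S=0$. On the other hand, $\mathrm{rk}(\emptyset)=8$. The genuine principal series at $\rho/2$ therefore has exactly sixteen $\psi$-generic constituents, counted with multiplicity, and each has a unique Whittaker model.
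\end{eg}

\end{document}
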